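\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{A short proof of McCarty's theorem\\ on induced $C_4$-free subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McCarty proved that every bipartite graph of sufficiently large average degree contains $K_{t,t}$ or an induced subgraph of average degree at least $t$ and girth at least $6$. We give a self-contained proof of about one page, whose only tools are the inequalities of Markov and Chebyshev. The proof also gives a new bound: in a bipartite graph with no $K_{s,t}$, average degree $t(32k)^{6s}$ forces an induced $C_4$-free subgraph of average degree at least $k$. For $t=s$, the exponent of $k$ is best possible up to a constant factor.
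\end{abstract}

\section{Introduction}

Graphs are finite, simple and have at least one vertex. We write $e(G)$ for the number of edges of $G$ and $d(G)$ for its average degree. A graph is \emph{$F$-free} if it has no subgraph, induced or not, isomorphic to $F$. Our aim is a simple proof of the following theorem.

\begin{theorem}[McCarty \cite{McC}]\label{thm:mccarty}
There is a function $f:\mathbb N\to\mathbb N$ such that, for every $t\in\mathbb N$, every bipartite graph of average degree at least $f(t)$ has a $K_{t,t}$-subgraph or an induced subgraph of average degree at least $t$ and girth at least $6$.
\end{theorem}

We prove it in the following explicit form.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $s,t\ge1$ be integers. Every bipartite graph of average degree at least $t(32k)^{6s}$ has a $K_{s,t}$-subgraph or an induced $C_4$-free subgraph of average degree at least $k$.
\end{theorem}

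A $C_4$-free bipartite graph has girth at least $6$. So the case $k=s=t$ gives Theorem~\ref{thm:mccarty} with $f(t)=t(32t)^{6t}$. (For $t=1$, any edge is a $K_{1,1}$.)

\paragraph{Previous work.}
The analogue for subgraphs that need not be induced is due to K\"uhn and Osthus \cite{KO}. It was reproved by Dellamonica, Koubek, Martin and R\"odl \cite{DKMR}, and by Montgomery, Pokrovskiy and Sudakov \cite{MPS}. The paper \cite{MPS} contains a short proof with a doubly exponential bound and a longer proof with a singly exponential bound. Both delete edges at several stages, so they do not produce induced subgraphs.

McCarty's proof follows \cite{DKMR}. It uses a lemma of K\"uhn and Osthus \cite{KOind} to find a very unbalanced induced subgraph, and two random steps to make one side exactly regular. It then repeatedly applies F\"uredi's theorem on intersections in uniform hypergraphs \cite{Fur}, maintaining regularity and imbalance throughout.

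Later proofs give explicit bounds and also cover non-bipartite graphs. Du, Gir\~ao, Hunter, McCarty and Scott \cite{DGHMS} showed that in a $K_{s,s}$-free graph, average degree $k^{Cs^3}$ forces an induced $C_4$-free subgraph of average degree at least $k$. They split into an almost regular case, treated with the K\H{o}v\'ari--S\'os--Tur\'an theorem, and a very unbalanced case, treated with a variant of F\"uredi's theorem. Starting from the same dichotomy, Gir\~ao and Hunter \cite{GH} obtained the bound $s^{5000k^4}$ for $s$ large in terms of $k$; see \cite{BBCD} for related independent work. Hunter, Milojevi\'c, Sudakov and Tomon improved this to $s^{O(k^2)}$ \cite{HMST1}, and later extended the theorem to graphs with no large nearly complete bipartite subgraph \cite{HMST2}.

\paragraph{What is new.}
Our proof needs no preliminary regularisation or unbalancing lemma, no split into regular and unbalanced cases, and no extremal theorem for graphs or hypergraphs.

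Two elementary ingredients are borrowed, and are proved again below. The plan of building a complete bipartite graph one vertex at a time goes back to \cite{KO}, and we use it in the form given in \cite{MPS}. The observation on pairs with many common neighbours that opens Step~1 is from \cite[Lemma~2.3]{MPS}.

The new point is that one random sample of vertices does all the remaining work. In a graph of average degree $d$, keep each vertex of the smaller side with probability about $k/d$. A constant fraction of the vertices of the larger side then have about $k$ surviving neighbours, no two of which have many common neighbours. Meanwhile the smaller side has shrunk by a factor of about $d/k$, and this gain pays for removing all $4$-cycles greedily. One side is also sampled in \cite{McC,DGHMS}, but there the imbalance is arranged beforehand and the shrinking is not used.

For bipartite graphs, Theorem~\ref{thm:main} also improves the bound $k^{O(s^3)}$ of \cite{DGHMS} to $k^{O(s)}$. Section~\ref{sec:remarks} shows that the exponent must be at least linear in $s$. When $s$ is much larger than $k$, the bounds of \cite{GH,HMST1} remain better.

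\section{The proof}

Each bipartite graph comes with two fixed sides, which its induced subgraphs inherit. Fix an integer $k\ge2$ and put $m=32k$.

\begin{lemma}\label{lem:step}
Let $D\ge1$ and let $G$ be a bipartite graph with $d(G)\ge m^3D$. Then
\begin{enumerate}
\item[(i)] $G$ has an induced $C_4$-free subgraph of average degree at least $k$, or
\item[(ii)] there are a vertex $v$ and an induced subgraph $H$ of $G-v$ such that $d(H)\ge D$ and $v$ is adjacent to every vertex of $H$ on the side opposite to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $G$ by an induced subgraph of largest average degree, and call this average degree $d$, so that $d\ge m^3D$. Every vertex now has degree at least $d/2$, since otherwise deleting it would raise the average degree. Name the sides $A$ and $B$ so that $|A|\ge|B|$. Then $e(G)\le d|A|$. We assume that (ii) fails and prove (i).

\medskip\noindent
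\emph{Step 1: count heavy pairs.}
Call a pair of distinct vertices of $B$ \emph{heavy} if they have at least $D$ common neighbours. For $b\in B$, let $T_b$ be the set of vertices that form a heavy pair with $b$, and let $H_b=G[N(b)\cup T_b]$. By definition, $e(H_b)\ge D|T_b|$. If also $e(H_b)\ge D|N(b)|$, then adding the two inequalities gives $d(H_b)\ge D$, and (ii) holds with $v=b$. Hence $e(H_b)<D|N(b)|$ for every $b\in B$.

For $a\in A$, let $h(a)$ be the number of heavy pairs contained in $N(a)$. Counting the paths $b\,a\,b'$ with $\{b,b'\}$ heavy gives
\begin{equation}\label{eq:heavy}
\sum_{a\in A}h(a)=\frac12\sum_{b\in B}e(H_b)\le D\,e(G)\le Dd|A|.
\end{equation}

\medskip\noindent
\emph{Step 2: sample $B$.}
Let $S$ contain each vertex of $B$ independently with probability $p=8k/d=m/(4d)$. Let $R$ be the set of those $a\in A$ for which
\[
k\le|N(a)\cap S|\le m\qquad\text{and}\qquad N(a)\cap S\text{ contains no heavy pair.}
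\]
Choose $a\in A$ uniformly at random, independently of $S$, and put $X=|N(a)\cap S|$. There are three ways in which $a$ can fail to be in $R$.
\begin{itemize}
\item Given $a$, the variable $X$ is binomial, with mean $\mu\ge pd/2=4k\ge8$ and variance at most $\mu$. By Chebyshev's inequality, $X<k$ has probability at most $\mu/(3\mu/4)^2\le2/9<1/4$.
\item We have $\E X=p\,e(G)/|A|\le m/4$. By Markov's inequality, $X>m$ has probability at most $1/4$.
\item By \eqref{eq:heavy}, the expected number of heavy pairs in $N(a)\cap S$ is at most $p^2Dd=m^2D/(16d)<1/4$. So the probability that there is one is less than $1/4$.
\end{itemize}
Thus $\E|R|>|A|/4$, while $\E|S|=p|B|\le|A|/(4m^2D)$. We can therefore fix $S$ so that
\begin{equation}\label{eq:gain}
|R|>m^2D\,|S|.
\end{equation}

\medskip\noindent
\emph{Step 3: choose greedily.}
Let $Q$ be a maximal subset of $R$ in which no two vertices have two common neighbours in $S$. Then $G[Q\cup S]$ is $C_4$-free.

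Consider the pairs that are contained in $N(a)\cap S$ for some $a\in Q$. There are at most $m^2|Q|$ of them, and none is heavy. Every vertex of $R$ is a common neighbour of one of these pairs: for vertices of $R\setminus Q$ this holds by maximality, and for vertices of $Q$ because $k\ge2$. Hence $|R|\le m^2D\,|Q|$, and \eqref{eq:gain} gives $|Q|>|S|$. So $G[Q\cup S]$ has fewer than $2|Q|$ vertices and at least $k|Q|$ edges. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G_0$ be a bipartite graph with $d(G_0)\ge tm^{6s}$ and with no induced $C_4$-free subgraph of average degree at least $k$. Then (i) fails in every induced subgraph of $G_0$. So for $i=1,\dots,2s-1$ in turn, Lemma~\ref{lem:step} gives a vertex $v_i$ of $G_{i-1}$ and an induced subgraph $G_i$ of $G_{i-1}-v_i$ such that $d(G_i)\ge tm^{6s-3i}$ and $v_i$ is adjacent to the whole opposite side of $G_i$.

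The vertices $v_1,\dots,v_{2s-1}$ are distinct, and some $s$ of them lie on the same side. As the graphs $G_i$ are nested, these $s$ vertices are all adjacent to the whole opposite side $W$ of $G_{2s-1}$. Finally, $e(G_{2s-1})\le|W|\,|V(G_{2s-1})|$, so $|W|\ge d(G_{2s-1})/2\ge tm^3/2\ge t$. Hence $G_0$ contains $K_{s,t}$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:mccarty} and~\ref{thm:main}.

\section{Remarks on the bound}\label{sec:remarks}

Nothing in this section is needed above.

Theorem~\ref{thm:main} recovers the main upper bound of \cite{MPS}. Every graph has a spanning bipartite subgraph with at least half of its edges, and $K_{4k^2,4k^2}$ has a $C_4$-free subgraph of average degree at least $k$ \cite[Lemma~2.2]{MPS}. Taking $s=t=4k^2$, we see that average degree $2^{O(k^2\log k)}$ forces a $C_4$-free subgraph, not necessarily induced, of average degree at least $k$.

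Du et al.\ \cite{DGHMS} used random graphs to show that, for general $K_{s,s}$-free graphs, the exponent of $k$ must be at least $s/2-1$. For completeness, we check that the same holds for bipartite graphs.

\begin{proposition}
Fix $s\ge3$. For all large $k$, there is a $K_{s,s}$-free bipartite graph of average degree $\Omega_s(k^{s/2-1})$ with no induced $C_4$-free subgraph of average degree at least $k$.
\end{proposition}

\begin{proof}
We use the Chernoff bound $\Prob(Z\le\E Z/2)\le\exp(-\E Z/8)$ for a binomial variable $Z$. Let $q=8/k$ and $n=\lfloor q^{-s/2}\rfloor$. Let $G$ contain each edge of $K_{n,n}$ independently with probability $q$. The expected number of copies of $K_{s,s}$ is at most $n^{2s}q^{s^2}/(s!)^2\le1/36$. With probability $1-o(1)$ as $k\to\infty$, we have $d(G)\ge qn/2=\Omega_s(k^{s/2-1})$.

Suppose that a $C_4$-free bipartite graph has sides of sizes $x\le y$ and has $z\ge k(x+y)/2$ edges. Counting paths of length two centred in the side of size $y$, and using convexity, gives $x^2\ge z(z/y-1)\ge zk/4$. Hence $z\le qxy/2$. Since $z\ge kx$, we also get $x\ge k^2/4$.

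So two given sets of sizes $x\le y$ induce such a graph in $G$ with probability at most $\exp(-qxy/8)\le\exp(-ky/4)$. For each $y$ there are at most $n^{2y}$ choices of the two sets, and $\sum_{y\ge1}n^{2y}\exp(-ky/4)=o(1)$. Thus $G$ has all the required properties with positive probability.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BBCD}
R.~Bourneuf, M.~Buci\'c, L.~Cook and J.~Davies,
\emph{On polynomial degree-boundedness}, arXiv:2311.03341.

\bibitem{DKMR}
D.~Dellamonica Jr., V.~Koubek, D.~M.~Martin and V.~R\"odl,
\emph{On a conjecture of Thomassen concerning subgraphs of large girth},
J. Graph Theory 67 (2011), 316--331.

\bibitem{DGHMS}
X.~Du, A.~Gir\~ao, Z.~Hunter, R.~McCarty and A.~Scott,
\emph{Induced $C_4$-free subgraphs with large average degree}, arXiv:2307.08361.

\bibitem{Fur}
Z.~F\"uredi,
\emph{On finite set-systems whose every intersection is a kernel of a star},
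Discrete Math. 47 (1983), 129--132.

\bibitem{GH}
A.~Gir\~ao and Z.~Hunter,
\emph{Induced subdivisions in $K_{s,s}$-free graphs with polynomial average degree}, arXiv:2310.18452.

\bibitem{HMST1}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon,
\emph{K\H{o}v\'ari--S\'os--Tur\'an theorem for hereditary families}, arXiv:2401.10853.

\bibitem{HMST2}
Z.~Hunter, A.~Milojevi\'c, B.~Sudakov and I.~Tomon,
\emph{$C_4$-free subgraphs of high degree with geometric applications}, arXiv:2506.23942.

\bibitem{KO}
D.~K\"uhn and D.~Osthus,
\emph{Every graph of sufficiently large average degree contains a $C_4$-free subgraph of large average degree},
Combinatorica 24 (2004), 155--162.

\bibitem{KOind}
D.~K\"uhn and D.~Osthus,
\emph{Induced subdivisions in $K_{s,s}$-free graphs of large average degree},
Combinatorica 24 (2004), 287--304.

\bibitem{McC}
R.~McCarty,
\emph{Dense induced subgraphs of dense bipartite graphs},
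SIAM J. Discrete Math. 35 (2021), 661--667.

\bibitem{MPS}
R.~Montgomery, A.~Pokrovskiy and B.~Sudakov,
\emph{$C_4$-free subgraphs with large average degree},
Israel J. Math. 246 (2021), 55--71; arXiv:2004.03564.

\end{thebibliography}

\end{document}
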